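\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\sw}{{\bf SW}}
\newcommand{\ssw}{{\bf sw}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Lk}{Lk}

\begin{document}

\title{Seiberg-Witten invariants of rational homology $3$-spheres,\\ one character at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
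We give a short proof of Nicolaescu's theorem expressing the Seiberg-Witten invariant of a rational homology sphere through the Reidemeister-Turaev torsion and the Casson-Walker invariant. An explicit sequence of Kirby moves and surgeries replaces the induction on linking forms.
\end{abstract}

\section*{Introduction}

For a closed oriented $3$-manifold with $b_1>0$, the work of Meng and Taubes \cite{MT} and of Turaev \cite{Tu6} identifies the Seiberg-Witten invariant with the refined Reidemeister torsion. When $b_1=0$ the Casson-Walker invariant enters as well. Lim \cite{Lim2} treated integral homology spheres, and Nicolaescu \cite{Nlens} treated lens spaces. Marcolli and Wang \cite{MW}, following ideas of Ozsv\'ath and Szab\'o \cite{OS}, proved a surgery formula and used it to compute the sum of the invariants over all $spin^c$ structures. Building on these results, Nicolaescu \cite{N} proved that
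\[
\sw^0_M=\T_M+\tfrac12\,CW(M)\sum_{h\in H_1(M)}h
\]
for every rational homology sphere $M$.

He studies the Fourier transform $\widehat D_M$ of the difference of the two sides. The obstacle is a correction term in the surgery formula, which is not known in advance to vanish. In \cite{N} it is shown to vanish for more and more surgeries, by comparison with model manifolds, in the course of a five-step induction on the complexity of the linking form. The induction uses the structure theory of linking forms \cite{Wall,KK}, a separate treatment of homology lens spaces and of the prime $2$, and the behavior of the invariants under connected sum. Rustamov's Heegaard Floer version of the theorem \cite{R} appeals to the same argument, and we know of no other.

In this paper we fix one nontrivial character $\chi$ of $H_1(M)$ and use only surgeries for which the correction term is invisible at $\chi$. We call them \emph{tame}. The condition is that $\chi$ be trivial on the boundary of the knot exterior, and nontrivial on some torsion class of the exterior. Our main observation is that there are enough of them:
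\begin{quote}
\emph{Any pair $(M,\chi)$ with $\chi\neq1$ can be turned into a lens space by tame surgeries.}
\end{quote}
The proof takes about a page. We draw a surgery diagram in which $\chi$ is nontrivial on a single meridian. Adding two components makes the corresponding knot algebraically split from the others, and then the others can be erased. Neither linking forms nor a connected sum formula are needed, and all primes are treated alike.

From gauge theory we quote only results that precede \cite{N} and are used there too, namely Theorems \ref{th: known} and \ref{th: MW}. The use of the Fourier transform, and the remark that the correction term is supported on a few special characters, come from \cite{N}. Lemma \ref{lemma: tors} is a form of Turaev's additivity lemma \cite[Lemma 6.2]{Tu}, and we include a proof. On the topological side, the closest result we know is due to Curtis \cite{Cu}, who extends work of Boyer and Lines \cite{BL}. She gives surgery descriptions of $(M,\chi)$ under the assumption that $\chi$ is carried by a cyclic orthogonal summand of the linking form. The second step of our proof reduces an arbitrary character to that situation. Adding lens space summands in order to simplify a linking matrix is an idea of Ohtsuki \cite{Oh}, which was applied to the torsion in \cite{DM}.

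\bigskip

\noindent{\bf Notation and terminology.} Manifolds are compact, connected and oriented. Homology has integer coefficients unless we say otherwise. The letter $M$ stands for a closed $3$-manifold, and $H=H_1(M)\cong H^2(M)$ acts freely and transitively on $Spin^c(M)$. We write $H$ multiplicatively in this action and in group rings, and additively when computing with surgery diagrams. A character is a homomorphism to $S^1$. For $P=\sum_hP_hh\in\bC[H]$ we put $\widehat P(\chi)=\sum_hP_h\chi(h)$. The element $\Theta_M=\sum_{h\in\Tors H}h$ satisfies $\widehat\Theta_M(\chi)=0$ whenever $\chi$ is nontrivial on $\Tors H$.

\section{The modified Seiberg-Witten invariant}

We use the normalizations of \cite{N}; the analysis can be found in \cite{Lim,MT}. The modified invariant is a finitely supported function
\[
\ssw^0_M:Spin^c(M)\to\bQ .
\]
If $b_1(M)>1$, it is the signed count of monopoles, with signs fixed by a homology orientation. If $b_1(M)=1$, it is the signed count for a small generic perturbation. If $b_1(M)=0$, the count $\ssw_M(\si,g)$ depends on the metric $g$, and one sets
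\[
\ssw^0_M(\si)=\ssw_M(\si,g)+\tfrac18\bigl(4\eta_{dir}(g,\si)+\eta_{sign}(g)\bigr).
\]
Here $\eta_{dir}$ and $\eta_{sign}$ are the eta invariants of the Dirac operator of the flat connection and of the odd signature operator. The formula is adjusted as in \cite{Lim} when a perturbation is needed. In all cases we put
\[
\sw^0_{M,\si}=\sum_{h\in H}\ssw^0_M(h^{-1}\si)\,h\in\bQ[H],
\qquad\text{so that}\qquad \sw^0_{M,h\si}=h\,\sw^0_{M,\si}.
\]

\section{The modified Reidemeister-Turaev torsion}

\subsection{Turaev's torsion}

Let $\T_{M,\si}$ be the refined torsion of \cite{Tu5,Tu,TuB}. It satisfies $\T_{M,h\si}=h\T_{M,\si}$, and its modified version is
\[
\T^0_{M,\si}=
\begin{cases}
\T_{M,\si} & \text{if } b_1(M)>1,\\
\T_{M,\si}-\Theta_M\,T(1-T)^{-2} & \text{if } b_1(M)=1,\\
\T_{M,\si}+\frac12CW(M)\,\Theta_M & \text{if } b_1(M)=0.
\end{cases}
\]
In the second line $T$ generates $H/\Tors H$ and $\si$ comes from a spin structure; the definition extends to all $\si$ by equivariance. In the third line $CW$ is the Casson-Walker invariant \cite{Walker}. In every case $\T^0_{M,\si}\in\bQ[H]$.

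We need the following description of this element. Suppose that $b_1(M)\le1$ and that $\chi$ is nontrivial on $\Tors H$. Given a cell decomposition of $M$, a choice of lifts of the cells to the maximal Abelian cover determines an Euler chain, and hence a $spin^c$ structure $\si$. It also determines a basis of the twisted cellular complex $C(M;\chi)$. Since $\widehat\Theta_M(\chi)=0$, the modification of $\T$ has no effect at $\chi$, and
\begin{equation}\label{eq: def}
\widehat\T^0_{M,\si}(\chi)=\operatorname{sign}\bigl(\check\tau(C(M;\bR))\bigr)\cdot\tau\bigl(C(M;\chi)\bigr);
\end{equation}
see \cite[\S\S2, 4, 7]{Tu}. Here $\tau$ is the torsion of a based complex, that is, the usual alternating product of determinants, with exponent $+1$ in degree one. It is $0$ if the complex is not acyclic. The number $\check\tau$ is the sign-refined torsion of the real cellular complex, whose homology is oriented by Poincar\'e duality. Conventions for this orientation differ by one overall sign for each value of $b_1$, and the choice will not matter in Lemma \ref{lemma: tors}.

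\subsection{Comparison with the Seiberg-Witten invariant}

The following three cases were known before \cite{N}.

\begin{theorem}\label{th: known}
{\rm (a) (Meng-Taubes, Turaev \cite{MT,Tu6,Tu})} If $b_1(M)>0$, then $\sw^0_{M,\si}=\T^0_{M,\si}$.

\noindent{\rm (b) (Marcolli-Wang \cite[Theorem 6.4]{MW})} If $b_1(M)=0$, then
\[
\sum_{\si}\ssw^0_M(\si)=\tfrac12|H|\,CW(M).
\]

\noindent{\rm (c) (Nicolaescu \cite{Nlens})} If $M$ is a lens space, then $\sw^0_{M,\si}=\T^0_{M,\si}$.
\end{theorem}

Turaev states (a) up to an overall sign. As in \cite{N}, the homology orientations on the two sides are matched so that this sign is $+$. For $b_1=1$, the only case that enters our treatment of rational homology spheres, the sign is dictated by the wall-crossing term $\Theta_MT(1-T)^{-2}$, which is common to the two unmodified invariants.

Here is the theorem to be proved.

\begin{theorem}[Nicolaescu \cite{N}]\label{th: main}
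The equality $\sw^0_{M,\si}=\T^0_{M,\si}$ holds for every closed oriented $3$-manifold $M$ and every $\si\in Spin^c(M)$.
\end{theorem}

By (a) we may assume that $M$ is a rational homology sphere. Set
\[
D_{M,\si}=\sw^0_{M,\si}-\T^0_{M,\si},\qquad
\delta(M,\chi)=\frac{1}{|H|}\,\bigl|\widehat D_{M,\si}(\chi)\bigr| .
\]
Changing $\si$ multiplies $\widehat D_{M,\si}(\chi)$ by a root of unity, so $\delta$ does not depend on $\si$. By Fourier inversion, we must show that $\delta(M,\chi)=0$ for all $\chi$. The coefficients of $\T_{M,\si}$ add up to zero, so (b) says precisely that $\delta(M,1)=0$.

\section{Surgery formul{\ae}}

\subsection{Tame Dehn surgery}

Let $N$ be the exterior of a knot in a rational homology sphere. Choose a basis $\mu,\lambda$ of $H_1(\pa N)$ such that $\lambda\cdot\mu=1$ and $\lambda$ has finite order $m_0$ in $H_1(N)$. Let $M_{p/q}$ be the Dehn filling along $p\mu+q\lambda$, where $p\ge0$ and $q$ are coprime, and write $H_{p/q}=H_1(M_{p/q})$. Then $b_1(M_{0/1})=1$. The other fillings are rational homology spheres, with
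\begin{equation}\label{eq: order}
|H_{p/q}|=p\,|H_{1/0}|\qquad(p>0).
\end{equation}
The finite group $G=H_1(N,\pa N)\cong H^2(N)$ is the quotient of $H_1(N)$ by the image of $H_1(\pa N)$. It is also the quotient of $H_{p/q}$ by the class of the core of the filling. The restriction map $Spin^c(M_{p/q})\to Spin^c(N)$ is onto, and is equivariant for the projection $H_{p/q}\to G$.

\begin{definition}
A character of $H_1(N)$ is {\bf tame} if it is trivial on the image of $H_1(\pa N)$ and nontrivial on $\Tors H_1(N)$. Let $M,M'$ be rational homology spheres with characters $\chi,\chi'$. We say that $(M,\chi)$ and $(M',\chi')$ are related by a {\bf tame surgery} if $M$ and $M'$ are fillings of the same $N$, and $\chi$ and $\chi'$ are induced by the same tame character.
\end{definition}

A tame character $\chi$ factors through $G$. It therefore induces a character of each $H_{p/q}$, again denoted by $\chi$, and this character is nontrivial on $\Tors H_{p/q}$.

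For the rest of this section we fix a tame $\chi$ and a structure $s\in Spin^c(N)$. We write $\widehat\sw^0_{p/q}(\chi)$ and $\widehat\T^0_{p/q}(\chi)$ for the values at $\chi$ of the invariants of $(M_{p/q},\si)$, where $\si$ extends $s$. Two extensions differ by a power of the core, so the choice of $\si$ is irrelevant.

\subsection{Surgery and the Seiberg-Witten invariant}

For $s'\in Spin^c(N)$, let $S_{p/q}(s')$ be the sum of $\ssw^0_{M_{p/q}}(\si)$ over all the extensions $\si$ of $s'$. The orbit of $s'$ under $\Tors H_1(N)$ is called its \emph{level}. There are $m_0$ levels, distinguished by the holonomy of the flat connections around $\lambda$.

\begin{theorem}[Marcolli-Wang {\cite[Theorem 6.3]{MW}}]\label{th: MW}
For $p>0$ and every $s'\in Spin^c(N)$,
\[
S_{p/q}(s')=p\,S_{1/0}(s')+q\,S_{0/1}(s')+R(s'),
\]
where the rational number $R(s')$ depends only on $p$, $q$, $m_0$ and the level of $s'$.
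\end{theorem}

The opposite convention for orienting $\pa N$ would change the sign in front of $q$. We use the convention for which the formula reads as above.

Take $s'=g^{-1}s$, multiply by $\chi(g)$, and sum over $g\in G$. The correction terms contribute $\sum_g\chi(g)R(g^{-1}s)$. Pick $t\in\Tors H_1(N)$ with $\chi(t)\neq1$. The substitution $g\mapsto tg$ preserves levels, so it multiplies this sum by $\chi(t)$. Hence the sum is zero, and
\begin{equation}\label{eq: sw}
\widehat\sw^0_{p/q}(\chi)=p\,\widehat\sw^0_{1/0}(\chi)+q\,\widehat\sw^0_{0/1}(\chi).
\end{equation}

\subsection{Surgery and the torsion}

\begin{lemma}\label{lemma: tors}
There is a sign $\ve=\pm1$, independent of $N,\chi,s,p,q$, such that for $p>0$
\begin{equation}\label{eq: tors}
\widehat\T^0_{p/q}(\chi)=p\,\widehat\T^0_{1/0}(\chi)+\ve q\,\widehat\T^0_{0/1}(\chi).
\end{equation}
\end{lemma}

\begin{proof}
Choose a cell decomposition of $(N,\pa N)$ in which $\mu$, $\lambda$ and $p\mu+q\lambda$ are cellular curves on $\pa N$, and let $c$ be one of these curves. The filling $M_c$ is obtained by adding a $2$-cell $d$ along $c$, and then a $3$-cell $b$. Fix lifts of the cells of $N$. Lift $d$ and $b$ to the component of the preimage of the solid torus that contains a fixed lift of a point of $\pa N$. The resulting Euler chain consists of that of $N$ and an arc in the solid torus. So the restriction to $N$ of the associated $spin^c$ structure does not depend on $c$ (see \cite[\S\S1.5, 4]{Tu}), and we choose the lifts in $N$ so that it equals $s$.

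The character $\chi$ is trivial on the solid torus. Thus $\pa d=c$ in $C(M_c;\chi)$, while the two copies of $d$ in $\pa b$ cancel and leave the fundamental cycle of $\pa N$. Consequently
\[
C(M_c;\chi)=C'\oplus\bC d,
\]
where the based subcomplex $C'=C(N;\chi)\oplus\bC b$ does not depend on $c$. The complex $C(M_c;\chi)$ is acyclic exactly when $H_*(C')$ is one-dimensional and is spanned by $[c]\in H_1(C')$. In that case $c$ enters the torsion only as one row of the determinant in degree one, whose other rows include a basis of the boundaries of $C'$. It follows that
\[
\tau\bigl(C(M_c;\chi)\bigr)=\ell(c)
\]
for an additive function $\ell:H_1(\pa N)\to\bC$. (If $H_*(C')$ is not a line in degree one, take $\ell=0$.)

It remains to compare the signs in (\ref{eq: def}). The analogous real subcomplex $C'_{\bR}$ has homology with basis $[pt]$, $\mu$ and the fundamental class. By the product formula \cite[(2.2.a)]{Tu}, the number $\check\tau(C(M_c;\bR))$ is, up to a factor independent of $c$, the torsion of the homology sequence of the pair $(C(M_c;\bR),C'_{\bR})$, multiplied by a sign determined by the Betti numbers.

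For $c=p\mu+q\lambda$ with $p>0$, this sequence consists of identity maps, zero maps and the map $d\mapsto p\mu$. So the sign in (\ref{eq: def}) is the same as for $c=\mu$; call it $\kappa$. For $c=\lambda$, take $\mu$ as the basis of $H_1(M_c;\bR)$ and the preimage of $d$ as the basis of $H_2(M_c;\bR)$. The sign of their intersection is fixed by $\lambda\cdot\mu=1$, and all the maps in the sequence are identities or zero. Neither sequence depends on $N$, so the sign for $\lambda$ is $\ve\kappa$ with a universal $\ve$. We have shown that
\[
\widehat\T^0_{p/q}(\chi)=\kappa\,\ell(p\mu+q\lambda),\qquad
\widehat\T^0_{1/0}(\chi)=\kappa\,\ell(\mu),\qquad
\widehat\T^0_{0/1}(\chi)=\ve\kappa\,\ell(\lambda),
\]
and (\ref{eq: tors}) follows.
\end{proof}

We now combine the two formul{\ae}. A single example will determine $\ve$, which spares us a comparison of orientation conventions.

\begin{proposition}\label{prop: inv}
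If $(M,\chi)$ and $(M',\chi')$ are related by a tame surgery, then $\delta(M,\chi)=\delta(M',\chi')$.
\end{proposition}

\begin{proof}
Subtract $\ve$ times (\ref{eq: tors}) from (\ref{eq: sw}). The terms involving $M_{0/1}$ cancel by Theorem \ref{th: known}(a). In view of (\ref{eq: order}), the number
\[
\frac{1}{|H_{p/q}|}\,\bigl|\widehat\sw^0_{p/q}(\chi)-\ve\,\widehat\T^0_{p/q}(\chi)\bigr|
\]
is the same for all fillings with $p>0$. So it suffices to show that $\ve=1$.

If $\ve=-1$, then by Theorem \ref{th: known}(c) any two lens spaces related by a tame surgery have the same value of $|\widehat\T^0(\chi)|/|H|$. Let $L_0$ be the closure of the $2$-braid with one negative crossing, with framing $2$, and let $L_1$ be the braid axis. Let $N$ be the exterior of $L_1$ in the surgery on $L_0$. The group $H_1(N)$ is generated by the meridians $x_0,x_1$, with the relation $2(x_0+x_1)=0$, and the longitude of $L_1$ is $2x_0$. Hence the character with $\chi(x_0)=-1$ and $\chi(x_1)=1$ is tame.

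The trivial filling of $N$ is $2$-surgery on an unknot. Blowing down shows that the $(-1)$-framed filling is $6$-surgery on an unknot. The torsion of a lens space has absolute value $|\chi(g)-1|^{-1}|\chi(g')-1|^{-1}$ for two generators $g,g'$ of $H$, and this equals $1/4$ in both cases. Since $1/8\neq1/24$, we conclude that $\ve=1$.
\end{proof}

\section{Seiberg-Witten $=$ torsion $+$ Casson-Walker}

\subsection{Topological preliminaries}

We recall some Kirby calculus from \cite[Chapter 5]{GS}. Present a rational homology sphere $M$ by integral surgery on an oriented framed link $L=L_0\cup\dots\cup L_n$ in $S^3$. Its linking matrix $A$ is nonsingular. We regard $A$ as a symmetric bilinear form on a lattice $\Lambda$ with basis $e_0,\dots,e_n$, the second homology group of the associated $4$-dimensional handlebody.

The group $H$ is generated by the meridians $x_0,\dots,x_n$, with one relation $\sum_jA_{ij}x_j=0$ for each component $L_i$. If $L_i$ is drilled out instead of being surgered, its relation is omitted. Every character of $H$ has the form
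\[
\chi(x_j)=\exp\bigl(2\pi\sqrt{-1}\,\xi_j\bigr),\qquad
\xi=\sum_j\xi_je_j\in\Lambda\otimes\bQ,\qquad \xi\cdot\Lambda\subset\bZ,
\]
where $\xi$ is well defined modulo $\Lambda$. Handle slides and reversals of orientation realize every change of basis of $\Lambda$, and they do not change $M$ or the vector $\xi$.

\begin{definition}
Let $\chi\neq1$. The diagram $L$ is {\bf adapted} to $\chi$ if $\chi(x_i)=1$ for all $i\geq1$ and the framing $f$ of $L_0$ is nonzero. It is {\bf split} if, in addition, $\Lk(L_0,L_i)=0$ for all $i\ge1$.
\end{definition}

In an adapted diagram $\chi(x_0)$ is a primitive $m$-th root of unity, where $m>1$ is the order of $\chi$. The relations then show that $m$ divides $f$ and all the numbers $\Lk(L_0,L_i)$.

\subsection{Proof of the main theorem}

\begin{proposition}\label{prop: reduce}
Let $M$ be a rational homology sphere and $\chi$ a nontrivial character of $H_1(M)$. A finite sequence of tame surgeries takes $(M,\chi)$ to a pair $(M',\chi')$ in which $M'$ is a lens space, given by integral surgery on the unknot.
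\end{proposition}

\begin{proof}
{\bf Step 1.} \emph{The pair $(M,\chi)$ has an adapted diagram.}

Start with any diagram. A nonzero quadratic form cannot vanish on a whole coset of $\Lambda$, so we can represent $\chi$ by a vector $\xi$ with $\xi\cdot\xi\neq0$. Write $\xi$ as a rational multiple of a primitive vector of $\Lambda$, and slide handles so that this vector becomes $e_0$. The new diagram is adapted.

\medskip

\noindent{\bf Step 2.} \emph{Two tame surgeries lead to a pair with a split diagram.}

In an adapted diagram write
\[
\xi=\frac am\,e_0,\qquad f=mk,\qquad \Lk(L_0,L_i)=mb_i\quad(i\ge1),
\]
so that $k\ne0$. Let $w$ be the column vector $(0,-b_1,\dots,-b_n)^t$. We add two components to $L$:
\begin{itemize}
\item an unknot $U$, lying in a ball disjoint from $L$, with framing $u$;
\item any $0$-framed knot $K$ with $\Lk(K,L_i)=w_i$ for $0\le i\le n$ and $\Lk(K,U)=k$.
\end{itemize}
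The linking matrix of $L\cup U\cup K$ is
\[
B=\begin{bmatrix}A&0&w\\0&u&k\\w^t&k&0\end{bmatrix},\qquad
\det B=-\det A\cdot\bigl(u\,w^tA^{-1}w+k^2\bigr).
\]
Since $k\neq0$, this determinant vanishes for at most one value of $u$. We can therefore choose
\[
u=rk\det A,\qquad r\in\bZ\setminus\{0\},
\]
with $\det B\neq0$. Then both $L\cup U$ and $L\cup U\cup K$ present rational homology spheres. Extend $\chi$ by $\chi(x_U)=\chi(x_K)=1$. The longitudes of $U$ and $K$ do not involve $x_0$, so $\chi$ is trivial on the boundary tori of both surgeries.

The surgery on $U$ is tame, because $x_0$ is a torsion class in the exterior of $U$. In the exterior of $K$ we have the relations
\[
Ax+w\,x_K=0,\qquad u\,x_U+k\,x_K=0,
\]
where $x=(x_0,\dots,x_n)^t$. Multiplying the first by the adjugate of $A$ gives $(\det A)\,x_0=j\,x_K$ for some integer $j$. Hence
\[
k\det A\cdot(x_0+jr\,x_U)=j\,(k\,x_K+u\,x_U)=0 .
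\]
So $x_0+jr\,x_U$ is a torsion class, and $\chi$ takes the value $\chi(x_0)\neq1$ on it. Thus the surgery on $K$ is tame as well.

Now put $v=e_0+m\,e_K$. From the matrix $B$ we read off
\[
v\cdot e_i=mb_i-mb_i=0\quad(1\le i\le n),\qquad v\cdot e_K=0,\qquad v\cdot e_U=v\cdot v=f .
\]
Slide handles to pass to the basis
\[
v,\ e_1,\dots,e_n,\ e_U-v,\ e_K .
\]
Its first vector has square $f\ne0$ and is orthogonal to the others. Moreover $\xi=\frac am e_0$ is congruent to $\frac am v$ modulo the lattice. The resulting diagram is therefore split.

\medskip

\noindent{\bf Step 3.} \emph{From a split diagram to a lens space.}

Let $L=L_0\cup\dots\cup L_n$ now denote a split diagram. Any self-crossing of $L_0$ can be changed by blowing up a $\pm1$-framed circle that has linking number zero with $L_0$. This preserves the pair $(M,\chi)$ and the framing $f$, and the diagram stays split. So we may assume that $L_0$ is unknotted.

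For $i\ge1$, changing the framing of $L_i$, or erasing $L_i$, is a tame surgery whenever the new linking matrix is nonsingular. Indeed, neither the meridian nor the longitude of $L_i$ involves $x_0$, and the relation $fx_0=0$ holds in the exterior of $L_i$. The new diagram is again split.

The determinant is an affine function of each framing, so a nonsingular matrix stays nonsingular for all but at most one new value of that framing. We can thus change the framings of $L_1,\dots,L_n$ one after another, by tame surgeries, until the framing of each $L_i$ exceeds $\sum_{j\neq i}|\Lk(L_i,L_j)|$. The linking matrix of $L_1\cup\dots\cup L_n$ is then positive definite, so all its principal submatrices are nonsingular. Erase $L_n,\dots,L_1$ in turn. What remains is the unknot $L_0$ with framing $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: main}]
The case $b_1>0$ is Theorem \ref{th: known}(a). Let $M$ be a rational homology sphere. We have $\delta(M,1)=0$ by Theorem \ref{th: known}(b). If $\chi\neq1$, Propositions \ref{prop: reduce} and \ref{prop: inv} give $\delta(M,\chi)=\delta(M',\chi')$ for a lens space $M'$, and this number is zero by Theorem \ref{th: known}(c). Hence $\widehat D_{M,\si}$ vanishes identically, and $D_{M,\si}=0$.
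\end{proof}

\section{Final comments}

The unknot $U$ in Step 2 is there only to make the surgery on $K$ tame, and the step fails without it. For example, take
\[
A=\begin{bmatrix}2m^2&m\\m&0\end{bmatrix},\qquad \xi=\frac1m\,e_0,
\]
which describes the hyperbolic linking form on $(\bZ/m)^2$. If $U$ is omitted, the torsion subgroup of the first homology of the exterior of $K$ is generated by $2mx_0+x_1$, and $\chi$ is trivial on this class.

The monopole equations entered the proof only through Theorems \ref{th: known} and \ref{th: MW}. We have therefore shown that $\T^0$ is the only invariant of $spin^c$ rational homology spheres that satisfies the following conditions.
\begin{itemize}
\item It obeys a surgery formula as in Theorem \ref{th: MW}, with $\T^0$ in the term coming from $M_{0/1}$, and with any correction term that depends on $s'$ only through its level.
\item Its sum over the $spin^c$ structures is $\frac12|H|\,CW(M)$.
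\item It agrees with $\T^0$ on the nonzero integral surgeries on the unknot.
\end{itemize}
In particular, the condition on connected sums can be dropped from the list used in \cite[Theorem 3.4]{R} for the renormalized Euler characteristic of Heegaard Floer homology.

\end{document}
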